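\documentclass[aps,prx,reprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\round}{round}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Mitigating algorithmic errors in quantum eigenvalue estimation\\ with $\Theta(p^2)$ observables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Qubitised phase estimation loads the $N$ coefficients of a Hamiltonian with a finite number of bits, which biases the measured eigenvalues. Siegel, Mitarai and Fujii showed that this bias can be removed up to order $p$ by combining the eigenvalues of $O(N^p)$ implementable observables. We show that $4p^2+1$ observables are enough, whatever the value of $N$. The observables and their weights are explicit, and the $\ell^1$-norm of the weights tends to one as the precision increases. We also prove that, for large $N$, any protocol that selects its observables from the coefficients alone needs at least $p^2$ of them, so that the optimal number is $\Theta(p^2)$. Finally, a recursive version of the protocol estimates an eigenvalue with gap $\Delta$ to accuracy $\epsilon$ using $\log_2(N/\Delta)+2\log_2\log(\Delta/\epsilon)+O(1)$ bits per coefficient, instead of about $\log_2(N/\epsilon)$, while retaining Heisenberg scaling.
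\end{abstract}

\maketitle

\section{Introduction}

Computing the energy levels of a quantum system is among the main tasks envisaged for fault-tolerant quantum computers. Phase estimation (PE) \cite{kitaev} performs this task once the Hamiltonian has been encoded in a unitary. For a Hamiltonian $H=\sum_{i=1}^Nc_iP_i$ given as a linear combination of unitaries, qubitisation provides a particularly efficient encoding \cite{low,berry,poulin}. Its state preparation circuit, however, stores each coefficient with a finite number $\mu$ of bits \cite{babbush}. The device therefore measures the eigenvalues of a rounded Hamiltonian. Reducing this \textit{algorithmic error} by raising $\mu$ costs logical qubits and non-Clifford gates, both of which are scarce in early devices.

An alternative is to run several imperfect circuits and to combine their outputs classically, as in Richardson extrapolation \cite{temme,endo}. This approach is well understood when the error is governed by a single tunable parameter, such as a Trotter step \cite{rendon,watson,mazumder} or the strength of a perturbative gadget \cite{harley}. Rounding errors are not of this kind: there are $N$ of them, and they cannot be rescaled by a common factor. Siegel, Mitarai and Fujii \cite{siegel} handled them by cancelling every monomial of degree at most $p$ in the Taylor expansion of the eigenvalue. This takes $m=O(N^p)$ observables. They bounded the weights of the combination for $p=1$ or $N=1$, and left the general case open. Other multi-parameter schemes also spend one evaluation per monomial \cite{otten,russo}, and a recent reduction of this cost relies on most monomials being absent \cite{oates}. For discretised rotation angles, probabilistic interpolation removes the bias altogether \cite{koczor}, but it relies on expectation values being linear in each gate's channel, a property that eigenvalues do not share.

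In this paper, we remove the dependence of $m$ on $N$. The digits of the target coefficients define a polynomial curve which visits implementable observables at integer times and passes extremely close to the target. Interpolating along this curve gives a $p$-th order estimate from $4p^2+1$ observables, with no sparsity assumption and with weights of norm close to one (Theorem~\ref{thm:main}). Iterating the idea gives error bounds with absolute constants (Theorem~\ref{thm:uniform}), and we prove that $p^2$ observables are necessary (Theorem~\ref{thm:lower}). Treating digits as the coefficients of a polynomial goes back to Toom--Cook multiplication \cite{toom}. Closest to our construction is the multipoint evaluation algorithm of Bhargava, Ghosh, Kumar and Mohapatra \cite{bhargava}, which recovers the value of a polynomial over a finite field from a curve through many points of a subfield. In our setting the function is not a polynomial and the curve has to remain near the target. The balance between these two constraints produces the quadratic scaling.

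\section{Methods}

This section describes the implementable observables, gives the protocol with its proof, and then states the two bounds that complement it.

\subsection{Observables with finite-precision parameters}

We consider a smooth family of observables $A(x)$, $x\in\R^N$, on a finite-dimensional Hilbert space. The target is $A(c)$, where $c$ is known. The parameters are stored in fixed-point form, so the implementable observables near the target are those with
\begin{equation}
x\in h\Z^N,\qquad h=2^{-\mu}.
\end{equation}
The vector $x-c$ is the error vector $\vec\delta$ of Ref.~\cite{siegel}. The main example, and the one that motivates the multi-parameter formalism there, is the qubitised Hamiltonian
\begin{equation}\label{eq:H}
H(x)=\sum_{i=1}^Nx_iP_i ,
\end{equation}
where the $P_i$'s are Hermitian unitaries. The circuits for different grid points differ only in the classical data that they load.

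Let $a(c)$ be a non-degenerate eigenvalue of $A(c)$, and $a(x)$ its continuation to a box
\begin{equation*}
B=\{x:\|x-c\|_\infty\le R\}.
\end{equation*}
We quantify its smoothness through its directional derivatives: for all $x\in B$ and $v\in\R^N$,
\begin{equation}\label{eq:smooth}
\frac{|\partial_v^q a(x)|}{q!}\le M\left(\frac{\|v\|_\infty}{R}\right)^q .
\end{equation}
A non-degenerate eigenvalue of a smooth family is smooth, so for any fixed range $1\le q\le q_{\max}$ there are $M$ and $R$ for which this holds. For Eq.~\eqref{eq:H} it holds for all $q\ge1$, with explicit $M$ and $R$ (Lemma~\ref{lem:gap}). The small parameter of the problem is
\begin{equation}
\rho=h/R .
\end{equation}
Rounding $c$ to the nearest grid point gives an error of at most $M\rho/2$. An estimate is \textit{of order $p$} if its error is $O(h^{p+1})$.

The protocol of Ref.~\cite{siegel} obtains such an estimate from grid points $x_k$ and weights $\lambda_k$ that satisfy
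\begin{equation}\label{eq:exact}
\sum_{k=1}^m\lambda_kF(x_k)=F(c)
\end{equation}
for every polynomial $F$ of degree at most $p$. No choice of points can make this system cheaper.

\begin{proposition}\label{prop:exact}
If the coordinates of $c$ are algebraically independent over $\mathbb{Q}$, as is the case for almost every $c$, then Eq.~\eqref{eq:exact} requires $m\ge\binom{N+p}{p}$.
\end{proposition}

\begin{proof}
The polynomials of degree at most $p$ form a space of dimension $\binom{N+p}{p}$. If $m$ is smaller, a non-zero such polynomial $F$ with rational coefficients vanishes at all the rational points $x_k$. Eq.~\eqref{eq:exact} then gives $F(c)=0$, a contradiction.
\end{proof}

Exact cancellation is however more than we need, since an error of order $h^{p+1}$ is tolerated anyway.

\subsection{Error mitigation protocol}

Our weights come from Lagrange interpolation on the integers $-n,\dots,n$, evaluated at a point $\tau$ close to the central node:
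\begin{equation}\label{eq:lagrange}
\ell_k=\prod_{\substack{j=-n\\ j\ne k}}^{n}\frac{\tau-j}{k-j},\qquad |k|\le n .
\end{equation}
They satisfy $\sum_k\ell_kg(k)=g(\tau)$ for every polynomial $g$ of degree at most $2n$. We use the following elementary estimates, proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Let $n\ge1$ and $0<\tau\le1/2$. Then $0<\ell_0\le1$ and
\begin{align}
\sum_{k\ne0}|\ell_k|&\le4\tau(1+\ln n),\label{eq:l1}\\
\sum_{k\ne0}|\ell_k|^{1/2}&\le8\tau^{1/2}n^{1/4}.\label{eq:lhalf}
\end{align}
Moreover, for every smooth real function $g$ on $[-n,n]$,
\begin{equation}\label{eq:remainder}
\Big|g(\tau)-\sum_k\ell_kg(k)\Big|\le\tau\,(n!)^2\max_{|t|\le n}\frac{|g^{(2n+1)}(t)|}{(2n+1)!}.
\end{equation}
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $p\ge1$, $n=2p^2$ and $K=2n^{2p}$. Assume that Eq.~\eqref{eq:smooth} holds for $1\le q\le2p+1$ and that $\rho\le1/(4K^2)$. Then one can construct
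\begin{equation}
m=4p^2+1
\end{equation}
points $x_k\in B\cap h\Z^N$ and real weights $\lambda_k$, depending only on $c$, $h$, $R$ and $p$, such that
\begin{align}
\Big|a(c)-\sum_k\lambda_ka(x_k)\Big|&\le C_p\,M\rho^{p+1},\label{eq:mainerr}\\
\|\lambda\|_1&\le1+4(1+\ln n)\sqrt\rho ,\label{eq:mainnorm}
\end{align}
where $C_p=1+4(1+\ln n)K^{2p+1}$ does not depend on $N$.
\end{theorem}

\begin{remark}
Since $\|\lambda\|_2\le\|\lambda\|_1\to1$ as $h\to0$, the combination asymptotically does not amplify the errors of PE, for any $p$ and $N$.
\end{remark}

\begin{proof}
Set $\tau=\sqrt\rho$. We first expand $c/h$ in base $1/\tau$. Starting from $r_0=c/h$, define
\begin{equation*}
v_j=\round(r_j)\in\Z^N,\qquad r_{j+1}=(r_j-v_j)/\tau ,
\end{equation*}
where each coordinate is rounded to a nearest integer. For $j\ge1$ we have $\|r_j\|_\infty\le1/(2\tau)$, and so $\|v_j\|_\infty\le1/\tau$. Since $r_j=v_j+\tau r_{j+1}$,
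\begin{equation}\label{eq:digits}
\frac ch=\sum_{j=0}^{2p}\tau^jv_j+\tau^{2p+1}r_{2p+1}.
\end{equation}
Now consider the curve
\begin{equation}\label{eq:curve}
x(t)=h\sum_{j=0}^{2p}t^jv_j ,
\end{equation}
and take $x_k=x(k)$ and $\lambda_k=\ell_k$ for $|k|\le n$. These are $2n+1=4p^2+1$ grid points. Eq.~\eqref{eq:mainnorm} follows from Lemma~\ref{lem:weights}.

By Eq.~\eqref{eq:digits}, the curve almost meets the target:
\begin{equation}\label{eq:miss}
\|x(\tau)-c\|_\infty\le\tfrac12h\tau^{2p}=\tfrac12R\rho^{p+1}.
\end{equation}
Using $h/\tau=R\tau$ and $n\ge2$, we also have
\begin{equation}\label{eq:spread}
\|x_k-x_0\|_\infty\le R\tau\sum_{j=1}^{2p}n^j\le K\tau R\le R/2 .
\end{equation}
As $\|x_0-c\|_\infty\le h/2\le R/2$, the points $x_k$ and $x(\tau)$ all lie in $B$.

Let $T$ be the Taylor polynomial of degree $2p$ of $a$ at $x_0$, and let $e=a-T$. Taylor's theorem and Eq.~\eqref{eq:smooth} give, on $B$,
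\begin{equation}\label{eq:taylor}
|e(x)|\le M\left(\|x-x_0\|_\infty/R\right)^{2p+1}.
\end{equation}
The function $t\mapsto T(x(t))$ is a polynomial in \textit{one} variable, of degree at most $4p^2=2n$. It is therefore interpolated exactly:
\begin{equation*}
\sum_k\lambda_kT(x_k)=T(x(\tau)).
\end{equation*}
Together with $e(x_0)=0$, this yields
\begin{multline*}
a(c)-\sum_k\lambda_ka(x_k)=\big[a(c)-a(x(\tau))\big]\\
+e(x(\tau))-\sum_{k\ne0}\lambda_ke(x_k).
\end{multline*}
The first term is at most $M\rho^{p+1}/2$ in modulus, by Eq.~\eqref{eq:miss} and Eq.~\eqref{eq:smooth} with $q=1$. Since $\|x(\tau)-x_0\|_\infty\le h$, the second is at most $M\rho^{2p+1}\le M\rho^{p+1}/2$. By Eqs.~\eqref{eq:l1}, \eqref{eq:spread} and \eqref{eq:taylor}, the third is at most
\begin{equation*}
4\tau(1+\ln n)\,M(K\tau)^{2p+1}=(C_p-1)M\rho^{p+1}.
\end{equation*}
Adding the three bounds proves Eq.~\eqref{eq:mainerr}.
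\end{proof}

The protocol escapes Proposition~\ref{prop:exact} because it is exact at $x(\tau)$ rather than at $c$. It uses points at distance $O(\sqrt h)$ from the target instead of the nearest grid points, and compensates for this by cancelling $2p$ orders instead of $p$. Its classical cost is that of rounding $2p+1$ vectors and evaluating Eqs.~\eqref{eq:lagrange} and \eqref{eq:curve}. No linear system has to be solved.

\subsection{Bounding errors and the number of observables}

Theorem~\ref{thm:main} concerns a fixed order $p$ and a fine grid, and its constants are large: $\ln C_p=O(p^2\ln(2p))$. On a given device one would rather keep the grid coarse and raise $p$. This is achieved by replacing the curve of degree $2p$ with a short sequence of straight lines, each of which simulates a finer grid from a coarser one.

\begin{theorem}\label{thm:uniform}
Let $p\ge1$ and $J=\lceil\log_{3/2}(p+1)\rceil$. Assume that Eq.~\eqref{eq:smooth} holds for all $q\ge1$ and that $\rho\le1/(16p^2)$. Then one can construct $m\le(2p+1)^J$ points $x_k\in B\cap h\Z^N$ and real weights $\lambda_k$, depending only on $c$, $h$, $R$ and $p$, such that
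\begin{align}
\Big|a(c)-\sum_k\lambda_ka(x_k)\Big|&\le17M\,(p^2\rho)^{p+1},\label{eq:unierr}\\
\|\lambda\|_1&\le\exp\!\big(8(1+\ln p)\sqrt\rho\big),\label{eq:uninorm}\\
\sum_k|\lambda_k|^{1/2}&\le\exp\!\big(28(p\rho)^{1/4}\big).\label{eq:unihalf}
\end{align}
\end{theorem}

Here $m=p^{O(\log p)}$ for $p\ge2$, which is again independent of $N$. Eq.~\eqref{eq:unihalf} will control the total running time of PE.

One may also ask whether fewer than $4p^2+1$ observables could reach order $p$, for instance $p+1$ as in the one-parameter case. The next theorem rules this out. It applies to Hamiltonians of the form \eqref{eq:H}, with coefficients in the open set
\begin{equation*}
U=\Big\{c\in\R^N:\ \tfrac14<c_1<\tfrac38,\ \sum_{i\ge2}|c_i|<\tfrac1{16}\Big\}.
\end{equation*}

\begin{theorem}\label{thm:lower}
Let $m\ge1$ and $N\ge19m^3$. For almost every $c\in U$ there is $\kappa>0$ with the following property. For every $h=2^{-\mu}$, $\mu\in\mathbb{N}$, and all $x_1,\dots,x_m\in h\Z^N$ with $\|x_k\|_1\le1$, there are two families of Hermitian unitaries $(P_i^+)$ and $(P_i^-)$ such that the Hamiltonians $H^\pm(x)=\sum_ix_iP_i^\pm$ satisfy:
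\begin{enumerate}
\item[(i)] $H^+(x_k)$ and $H^-(x_k)$ have the same spectrum for every $k$;
\item[(ii)] $H^+(c)$ and $H^-(c)$ have non-degenerate ground states, with gaps of at least $1/4$;
\item[(iii)] the ground-state energies of $H^+(c)$ and $H^-(c)$ differ by at least $\kappa h^{\sqrt m+1}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:optimal}
Consider a protocol that chooses its $m$ points from $c$ and $h$, and then outputs any function of the exact spectra at those points. It returns the same value for $H^+$ and $H^-$, so it errs by at least $\kappa h^{\sqrt m+1}/2$ on one of them. An error $O(h^{p+1})$, uniform over Hamiltonians of gap at least $1/4$, thus requires $m\ge p^2$. For $N\ge19p^6$ and almost every $c\in U$, Theorems~\ref{thm:main} and \ref{thm:lower} and Lemma~\ref{lem:gap} below show that the least possible number of observables satisfies
\begin{equation}
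p^2\le m_{\min}\le4p^2+1 .
\end{equation}
\end{remark}

Theorems~\ref{thm:uniform} and \ref{thm:lower} are proved in Appendices~\ref{app:uniform} and \ref{app:lower}. The idea behind the latter is to couple a ring of sites with amplitudes that are linear in $x$. The spectrum feels a flux through the ring only if no amplitude vanishes. We arrange for each measured point to cut the ring somewhere, while the target does not.

\section{Application to qubitised Hamiltonians}

We now specialise these results to Eq.~\eqref{eq:H} and count the resources they require.

\subsection{$p$-th order mitigation in terms of the gap}

\begin{lemma}\label{lem:gap}
Let $a(c)$ be a non-degenerate eigenvalue of $H(c)$, at distance at least $\Delta$ from the rest of the spectrum. Then Eq.~\eqref{eq:smooth} holds for all $q\ge1$ with $M=\Delta/4$ and $R=\Delta/(4N)$.
\end{lemma}

\begin{proof}
For $x\in B$ we have $\|H(x)-H(c)\|\le NR=\Delta/4$. By Weyl's inequality, $a(x)$ is then non-degenerate and at distance at least $\Delta/2$ from the other eigenvalues. The circle of radius $\Delta/4$ around $a(x)$ therefore stays at distance at least $\Delta/4$ from the spectrum of $H(x)$. For $v\neq0$ and complex $z$ with $|z|<R/\|v\|_\infty$, we have $\|zH(v)\|<\Delta/4$, so this circle avoids the spectrum of $H(x)+zH(v)$. The associated Riesz projector is thus holomorphic in $z$ and has rank one \cite{kato}. Hence $z\mapsto a(x+zv)$ is holomorphic on this disc and satisfies $|a(x+zv)-a(x)|<\Delta/4$. Cauchy's estimates give Eq.~\eqref{eq:smooth}.
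\end{proof}

It follows that
\begin{equation}
\rho=\frac{4N}{2^\mu\Delta}.
\end{equation}
The number of terms now enters only through $\rho$, which compares the usual rounding bound $Nh/2$ with the gap. Table~\ref{tab:count} compares the numbers of observables.

\begin{table}[b]
\caption{\label{tab:count}Number of observables needed for order $p$. The first two rows are $\binom{N+p}{p}$; normalising the coefficients, as in Ref.~\cite{siegel}, replaces $N$ by $N-1$. The next two rows hold for every $N$, and that of Theorem~\ref{thm:uniform} is given by Eq.~\eqref{eq:count}.}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
 & $p=1$ & $p=2$ & $p=3$ & $p=4$\\ \hline
Ref.~\cite{siegel}, $N=16$ & 17 & 153 & 969 & 4845\\
Ref.~\cite{siegel}, $N=100$ & 101 & 5151 & 176851 & 4598126\\
Theorem~\ref{thm:main} & 5 & 17 & 37 & 65\\
Theorem~\ref{thm:uniform} & 9 & 45 & 315 & 945\\
Lower bound, large $N$ & 1 & 4 & 9 & 16
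\end{tabular}
\end{ruledtabular}
\end{table}

All points of $B$ are valid inputs for qubitisation. A negative coefficient is absorbed into the sign of $P_i$. The normalisation $\|x\|_1$ is known, so it can be multiplied back, and it exceeds $\|c\|_1$ by at most $\Delta/4$.

In the alias sampling circuit of Ref.~\cite{babbush}, the loaded weights must have a prescribed sum $\Lambda$, and they are multiples of $\Lambda/2^\mu$ divided by the number of terms. To meet this constraint, take $\Lambda=\|c\|_1+\Delta/4$ and add an identity term of weight $\Lambda-\|x\|_1$, which shifts the spectrum by a known amount. The proofs of Theorems~\ref{thm:main} and \ref{thm:uniform} hold for any spacing $h$. Here $h=2^{-\mu}\Lambda/(N+1)$ and $\rho<4\Lambda/(2^\mu\Delta)$, so that $\Lambda$ replaces $N$ in the bit counts below.

\subsection{Cost of the scheme}

We first count calls to PE. The eigenvector of $H(x)$, $x\in B$, makes an angle of at most $\arcsin(1/3)$ with that of $H(c)$, by the Davis--Kahan theorem \cite{davis}. For the points of Theorem~\ref{thm:main} this angle tends to zero with $h$. One initial state of overlap $\beta$ can therefore serve all the observables. In the accounting of Ref.~\cite{siegel}, where outcomes belonging to other eigenvalues are recognised and discarded, the number of calls drops from $O(N^p/\beta)$ to
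\begin{equation}
n_{\mathrm{PE}}=O(p^2/\beta).
\end{equation}

We next fix an accuracy $\epsilon<\Delta$ and count bits. Plain rounding guarantees this accuracy when $Nh/2\le\epsilon$, that is for $\mu\ge\log_2(N/\epsilon)-1$. Let us instead apply Theorem~\ref{thm:uniform} with $p=\lceil\log_4(\Delta/\epsilon)\rceil$ and $h\le\Delta/(64Np^2)$. Then $p^2\rho\le1/16$, and the bias is at most
\begin{equation*}
\tfrac{17}{4}\,\Delta\,16^{-p-1}\le\epsilon^2/\Delta .
\end{equation*}
As $\epsilon\to0$, the resources are
\begin{align}
\mu&=\log_2\frac N\Delta+2\log_2\log\frac\Delta\epsilon+O(1),\label{eq:bits}\\
m&=\exp\!\Big(O\big(\log^2\log(\Delta/\epsilon)\big)\Big).
\end{align}
The dependence of $\mu$ on the accuracy is thus doubly logarithmic, and $m$ grows more slowly than any power of $\Delta/\epsilon$.

Finally, we count queries to the qubitised walk operator. Suppose that, given the eigenstate, $T$ queries yield an estimate of $a(x_k)$ with root-mean-square error at most $\gamma/T$. This is the Heisenberg scaling of PE, with $\gamma=O(\Lambda)$ \cite{babbush}. Put $S=\sum_k|\lambda_k|^{1/2}$ and spend
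\begin{equation*}
T_k=\big\lceil S|\lambda_k|^{1/2}\gamma/\epsilon\big\rceil
\end{equation*}
queries on the $k$-th observable. By Minkowski's inequality, the statistical error of the combination is at most $\sum_k|\lambda_k|\gamma/T_k\le\epsilon$, even if the individual estimates are biased or correlated. The total root-mean-square error is then at most $\epsilon(1+\epsilon/\Delta)$, and
\begin{equation}
\sum_kT_k\le S^2\,\frac\gamma\epsilon+m,\qquad S^2\le\mathrm{e}^{28p^{-1/4}},
\end{equation}
by Eq.~\eqref{eq:unihalf}. As $\epsilon\to0$, this is $(1+o(1))\gamma/\epsilon$, the cost of a single PE run with exact coefficients. The remaining overhead consists of $m$ preparations of the eigenstate instead of one.

\section{Discussion}

We have shown that the cost of mitigating finite-precision errors in an eigenvalue is set by the order of mitigation and not by the number of parameters. Order $p$ takes $\Theta(p^2)$ observables, where exact cancellation of the Taylor expansion takes $\binom{N+p}{p}$. The construction is explicit and controls the weights for all $p$ and $N$, which provides, on the grid, the systematic choice of observables asked for in Ref.~\cite{siegel}. Only Eq.~\eqref{eq:smooth} was used for the upper bounds. They therefore also cover other smooth quantities with fixed-point parameters, such as a non-degenerate eigenphase of a product formula with discretised angles.

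The results have limitations. They use the freedom to implement any grid point near the target, whereas the linear system of Ref.~\cite{siegel} can be set up for any family of known errors. They also require an isolated eigenvalue, with a rounding error $Nh$ that is already small compared with its gap. Theorem~\ref{thm:main} is asymptotic in $h$ for $p$ fixed, so Theorem~\ref{thm:uniform} is the relevant statement at moderate precision. The saving in Eq.~\eqref{eq:bits} concerns the coefficient registers and their arithmetic, and leaves the rest of the circuit unchanged. Theorem~\ref{thm:lower} is a worst-case statement about points chosen in advance, and does not cover adaptive protocols, average errors of randomised ones, or protocols that exploit the structure of the $P_i$'s. We have not optimised constants or performed numerical tests.

Two questions remain open. The first is the exact constant in $m_{\min}=\Theta(p^2)$, which lies between $1$ and $4$. The second is whether a number of observables polynomial in $p$ is compatible with the coarse grids $\rho=1/\mathrm{poly}(p)$ of Theorem~\ref{thm:uniform}.

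\appendix

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

Let $\omega(t)=\prod_{j=-n}^n(t-j)$. Eq.~\eqref{eq:lagrange} gives
\begin{equation*}
\ell_0=\prod_{j=1}^n\Big(1-\frac{\tau^2}{j^2}\Big)\in(0,1],\qquad|\omega(\tau)|=\tau(n!)^2\ell_0 .
\end{equation*}
The Lagrange remainder equals $\omega(\tau)g^{(2n+1)}(\xi)/(2n+1)!$ for some $\xi\in[-n,n]$, which proves Eq.~\eqref{eq:remainder}.

For $k\ne0$ we have $\ell_k=\omega(\tau)/[(\tau-k)\omega'(k)]$, with $|\omega'(k)|=(n+k)!(n-k)!$ and $|\tau-k|\ge|k|/2$. Furthermore,
\begin{equation*}
\frac{(n!)^2}{(n+k)!(n-k)!}=\prod_{i=1}^{|k|}\Big(1-\frac{2i-1}{n+i}\Big)\le\mathrm{e}^{-k^2/(2n)} .
\end{equation*}
Hence $|\ell_k|\le(2\tau/|k|)\,\mathrm{e}^{-k^2/(2n)}$. Dropping the exponential and summing the harmonic series gives Eq.~\eqref{eq:l1}. Comparison with an integral gives
\begin{align*}
\sum_{k\ne0}|\ell_k|^{1/2}&\le2\sqrt{2\tau}\int_0^\infty s^{-1/2}\mathrm{e}^{-s^2/(4n)}\,\mathrm{d}s\\
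&=2\,\Gamma(1/4)\,\tau^{1/2}n^{1/4},
\end{align*}
and $2\Gamma(1/4)<8$ proves Eq.~\eqref{eq:lhalf}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

\paragraph*{The grids.} Let $h_0=h$, and define recursively
\begin{equation*}
\rho_j=h_j/R,\qquad b_j=\lceil\rho_j^{-1/2}\rceil,\qquad h_{j+1}=h_j/b_j .
\end{equation*}
Since $\rho\le1/16$, we have $b_j\ge4$. Consequently
\begin{equation}\label{eq:decay}
\rho_j\le4^{-j}\rho,\qquad\rho_j\le\rho^{(3/2)^j},
\end{equation}
and in particular $\rho_J\le\rho^{p+1}$. For $0\le j<J$ put
\begin{equation*}
n_j=\big\lceil(p+1)(2/3)^j\big\rceil-1 .
\end{equation*}
Then $1\le n_j\le p$ and $\rho_j^{n_j+1}\le\rho^{p+1}$.

\paragraph*{One step.} Take $y\in h_{j+1}\Z^N$. Let $v=\round(y/h_j)$ and $w=b_j(y/h_j-v)$. Both are integer vectors, and $\|w\|_\infty\le b_j/2\le\rho_j^{-1/2}$. The line
\begin{equation*}
y(t)=h_j(v+tw)
\end{equation*}
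passes through $y$ at $t=1/b_j$ and through points of $h_j\Z^N$ at integer $t$. We call the points $y(k)$, $|k|\le n_j$, the \textit{children} of $y$. We give them the weights $\ell_k$ of Eq.~\eqref{eq:lagrange} with $n=n_j$ and $\tau=1/b_j\le\rho_j^{1/2}$. For $|t|\le n_j$,
\begin{equation}\label{eq:move}
\|y(t)-y\|_\infty\le R\big(\rho_j/2+p\rho_j^{1/2}\big).
\end{equation}
Suppose that this segment lies in $B$. By Eq.~\eqref{eq:smooth}, the function $g(t)=a(y(t))$ satisfies $|g^{(q)}|/q!\le M\rho_j^{q/2}$ on it. Eq.~\eqref{eq:remainder} then gives
\begin{align}
\Big|a(y)-\sum_k\ell_ka(y(k))\Big|&\le M(n_j!)^2\rho_j^{n_j+1}\notag\\
&\le M(p!)^2\rho^{p+1}.\label{eq:step}
\end{align}

\paragraph*{The recursion.} Start from the single point $h_J\round(c/h_J)$, with weight one. For $j=J-1,\dots,0$, replace every point by its children and multiply the weights. This ends with
\begin{equation}\label{eq:count}
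m=\prod_{j=0}^{J-1}(2n_j+1)\le(2p+1)^J
\end{equation}
points of $h\Z^N$, possibly repeated. By Eqs.~\eqref{eq:decay} and \eqref{eq:move}, every point of every segment is within
\begin{equation*}
R\sum_{j\ge0}\Big(\frac{\rho_j}2+p\rho_j^{1/2}\Big)\le R\Big(\frac{2\rho}3+2p\sqrt\rho\Big)<R
\end{equation*}
of $c$. So Eq.~\eqref{eq:step} applies at each step.

The weights are products, so Lemma~\ref{lem:weights} and Eq.~\eqref{eq:decay} give
\begin{align*}
\|\lambda\|_1&\le\prod_j\big(1+4(1+\ln p)\rho_j^{1/2}\big)\le\mathrm{e}^{8(1+\ln p)\sqrt\rho},\\
\sum_k|\lambda_k|^{1/2}&\le\prod_j\big(1+8(p\rho_j)^{1/4}\big)\le\mathrm{e}^{28(p\rho)^{1/4}},
\end{align*}
where we used $8/(1-2^{-1/2})<28$. These are Eqs.~\eqref{eq:uninorm} and \eqref{eq:unihalf}. The first bound also holds at each intermediate stage. It is at most $\mathrm{e}^2<8$, because $1+\ln p\le p$ and $\sqrt\rho\le1/(4p)$.

The initial rounding changes $a$ by at most $M\rho_J/2$. By Eq.~\eqref{eq:step}, each of the $J\le2p$ replacements changes the weighted sum by at most $8M(p!)^2\rho^{p+1}$. The total error is therefore at most
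\begin{equation*}
\big(\tfrac12+16p(p!)^2\big)M\rho^{p+1}\le17M(p^2\rho)^{p+1}.
\end{equation*}
This proves Eq.~\eqref{eq:unierr}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We first show that a generic vector cannot be too close to the span of a few grid points. We deduce that the measured points can be covered by hyperplanes that pass sufficiently far from the target, and then turn these hyperplanes into Hamiltonians. Throughout, $D=6m^2$, $|\cdot|$ is the Euclidean norm, and $\vol$ is the volume of the parallelepiped spanned by a list of vectors.

\begin{lemma}\label{lem:dio}
For almost every $u\in\R^D$ there is $\kappa_u\in(0,1]$ such that, for all $Q=2^\mu$, all $1\le r\le m$ and all linearly independent $z_1,\dots,z_r\in\Z^D$ with entries at most $Q$ in modulus,
\begin{equation}\label{eq:dio}
\vol(u,z_1,\dots,z_r)\ge\kappa_uQ^{-1/4}.
\end{equation}
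\end{lemma}

\begin{proof}
It is enough to treat $u$ uniformly distributed in a unit cube. Fix $Q$ and $r$, and suppose that $\vol(u,z_1,\dots,z_r)<Q^{-1/4}$. Let $Z$ be the $D\times r$ matrix with columns $z_k$. Choose a set $I$ of $r$ rows that maximises $G=|\det Z_I|$, so that $G\ge1$. By Cramer's rule, each row $j\notin I$ of $Z$ equals $\alpha_jZ_I$ for a row vector $\alpha_j\in[-1,1]^r$. The minor of $(u,Z)$ on the rows $I\cup\{j\}$ has modulus $G|u_j-\alpha_ju_I|$. By the Cauchy--Binet formula it is at most the volume. Hence
\begin{equation}\label{eq:near}
|u_j-\alpha_ju_I|<Q^{-1/4}/G\qquad\text{for all }j\notin I .
\end{equation}

Now fix $I$, $Z_I$ and $u_I$. The parallelepiped $[0,1)^rZ_I$ contains exactly $G$ integer points, and $3^r$ of its integer translates cover $[-1,1]^rZ_I$. There are thus at most $3^rG$ possible values of $\alpha_j$. Eq.~\eqref{eq:near} confines each of the $D-r$ independent coordinates $u_j$ to a set of measure at most $2\cdot3^rQ^{-1/4}$.

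There are at most $2^D$ choices of $I$ and $(3Q)^{r^2}$ choices of $Z_I$. Since $D-r\ge5m^2$, the probability that Eq.~\eqref{eq:dio} with $\kappa_u=1$ fails for a given $Q$ is at most
\begin{equation*}
\sum_{r=1}^m2^D(3Q)^{r^2}\big(2\cdot3^rQ^{-1/4}\big)^{D-r}\le C\,Q^{-1/4},
\end{equation*}
where $C$ depends only on $m$. This is summable over $Q=2^\mu$. By the Borel--Cantelli lemma, for almost every $u$ there is $Q_0$ such that no failure occurs for $Q\ge Q_0$. The choice $\kappa_u=Q_0^{-1/4}$ then also covers the smaller values of $Q$.
\end{proof}

Define $\varphi(0)=0$ and $\varphi(s)=\sqrt s+1$ for $s\ge1$.

\begin{lemma}\label{lem:cover}
Let $u$ satisfy Lemma~\ref{lem:dio}, with $|u|\le1$, and let $h=2^{-\mu}$. For any $y_1,\dots,y_s\in h\Z^D$ with $|y_k|\le1$ and $1\le s\le m$, there is a non-empty set $T\subseteq\{1,\dots,s\}$ such that
\begin{equation}\label{eq:cover}
\dist\big(u,\spn\{y_k\}_{k\in T}\big)\ge2^{-m}\kappa_u|u|\,h^{\varphi(s)-\varphi(s-|T|)} .
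\end{equation}
\end{lemma}

\begin{proof}
If all the $y_k$'s vanish, take $T=\{1,\dots,s\}$. Otherwise let $r\ge1$ be their rank, and let $w_k$ be the projection of $y_k$ orthogonally to $u$. By Lemma~\ref{lem:dio}, $u$ is not in the span of the $y_k$'s, so the $w_k$'s also have rank $r$.

We order the vectors by pivoting \cite{businger}. For $j=1,\dots,r$, we let $w_j$ be a remaining vector farthest from $\spn\{w_1,\dots,w_{j-1}\}$, and call this distance $d_j$. Then $1\ge d_1\ge\dots\ge d_r>0$, and $y_1,\dots,y_r$ is a basis of the span of all the $y_k$'s. Lemma~\ref{lem:dio} with $Q=1/h$ gives
\begin{equation}\label{eq:product}
\prod_{j=1}^rd_j\ge\vol(u,y_1,\dots,y_r)\ge\kappa_uh^{r+1/4}.
\end{equation}

We claim that, for $1\le j\le r$,
\begin{equation}\label{eq:pivot}
\dist\big(u,\spn\{y_1,\dots,y_j\}\big)\ge2^{-m}|u|\,d_j .
\end{equation}
To see this, let $\eta=u-\sum_{l\le j}\alpha_ly_l$ with real $\alpha_l$'s. Let $e_1,\dots,e_j$ be the Gram--Schmidt orthonormalisation of $w_1,\dots,w_j$. The product $e_i\cdot w_l$ vanishes for $l<i$ and equals $d_i$ for $l=i$. By the pivoting rule, it is at most $d_i$ in modulus for $l>i$. Since $e_i$ is orthogonal to $u$,
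\begin{equation*}
|\eta|\ge|e_i\cdot\eta|\ge d_i\Big(|\alpha_i|-\sum_{l>i}|\alpha_l|\Big).
\end{equation*}
Thus $|\alpha_i|\le|\eta|/d_j+\sum_{l>i}|\alpha_l|$, and a downward induction on $i$ gives $\sum_l|\alpha_l|\le(2^j-1)|\eta|/d_j$. It follows that $|u|\le|\eta|+\sum_l|\alpha_l|\le2^j|\eta|/d_j$, which is Eq.~\eqref{eq:pivot}.

Write $\sigma=\sqrt s\ge1$. We distinguish two cases.

(a) Suppose that $d_j\ge\kappa_uh^{j/(2\sigma)}$ for some $j<r$. Take $T=\{1,\dots,j\}$. As $j<s$, we have $\varphi(s)-\varphi(s-j)=\sqrt s-\sqrt{s-j}\ge j/(2\sigma)$. So Eq.~\eqref{eq:pivot} implies Eq.~\eqref{eq:cover}.

(b) Suppose that $d_r\ge\kappa_uh^{\sigma+1}$. Take $T=\{1,\dots,s\}$. Then Eq.~\eqref{eq:pivot} with $j=r$ implies Eq.~\eqref{eq:cover}.

If neither case held, we would have $\prod_jd_j<\kappa_uh^\theta$, where $\theta=r(r-1)/(4\sigma)+\sigma+1$. But
\begin{equation*}
\theta-r-\frac14=\frac{(r-2\sigma-\frac12)^2}{4\sigma}+\frac14-\frac1{16\sigma}>0,
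\end{equation*}
which contradicts Eq.~\eqref{eq:product} because $h\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=m+2$. Since $1+LD\le19m^3\le N$, we can choose $L$ disjoint blocks of $D$ indices among $2,\dots,N$. Write $x^{(e)}\in\R^D$ for the restriction of $x$ to block $e$. For almost every $c\in U$, all the vectors $u_e=c^{(e)}$ satisfy Lemma~\ref{lem:dio}. Fix such a $c$, and points $x_1,\dots,x_m$ as in the statement.

\textit{Covering the points.} Apply Lemma~\ref{lem:cover} to $u_1$ and the vectors $x_k^{(1)}$, and remove the resulting set $T_1$ of indices. Repeat with $u_2$ and the vectors $x_k^{(2)}$ whose indices remain, and so on. Each step removes at least one index, so none is left after at most $m$ steps. Put $T_e=\emptyset$ for the unused blocks.

For each $e$, let $\nu_e\in\R^D$ be the unit vector along the component of $u_e$ orthogonal to $\spn\{x_k^{(e)}\}_{k\in T_e}$. Define the linear forms $f_e(x)=\nu_e\cdot x^{(e)}$ and their product
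\begin{equation*}
F(x)=\prod_{e=1}^Lf_e(x).
\end{equation*}
Each $x_k$ is a zero of one of the $f_e$'s, so $F(x_k)=0$. On the other hand, $f_e(c)$ is the distance in Eq.~\eqref{eq:cover}, or $|u_e|$ for an unused block. The exponents telescope, and we get
\begin{equation}\label{eq:Fc}
F(c)\ge\kappa h^{\varphi(m)},\qquad\kappa=\prod_{e=1}^L2^{-m}\kappa_{u_e}|u_e| .
\end{equation}
The constant $\kappa>0$ depends only on $c$ and $m$.

\textit{The Hamiltonians.} Consider a ring of $L\ge3$ sites $\ket1,\dots,\ket L$, with $\ket{L+1}=\ket1$. Let $P_1^\pm=\mathbb{I}-2\ket1\bra1$, and let $P_i^\pm=\mathbb{I}$ for the indices $i\ge2$ outside the blocks. For $i$ in block $e$, let $t\in[-1,1]$ be the corresponding entry of $\nu_e$. We let $P_i^+$ act as
\begin{equation*}
\begin{pmatrix}\sqrt{1-t^2}&t\\ t&-\sqrt{1-t^2}\end{pmatrix}
\end{equation*}
on $\spn\{\ket e,\ket{e+1}\}$, and as the identity on the other sites. We define $P_i^-$ in the same way, except that $t$ is replaced by $-t$ in block $L$. All these operators are Hermitian unitaries.

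The matrices $H^\pm(x)$ have the same diagonal. Their only off-diagonal entries are the hopping amplitudes $f_e(x)$ between sites $e$ and $e+1$, and the last of these carries the sign $\pm$. In the permutation expansion of $\chi^\pm_x(z)=\det(z-H^\pm(x))$, the amplitudes appear squared in every term except those of the two cycles that go round the ring. Each of these two terms equals $\mp F(x)$. Therefore
\begin{equation}\label{eq:flux}
\chi_x^-(z)-\chi_x^+(z)=4F(x).
\end{equation}
Since $F(x_k)=0$, this proves (i).

The operator $c_1P_1^\pm$ has a non-degenerate ground state with gap $2c_1>1/2$. The remaining terms of $H^\pm(c)$ have total norm less than $1/16$. By Weyl's inequality the gap exceeds $3/8$, which proves (ii).

Finally, let $E^\pm$ be the ground-state energies of $H^\pm(c)$. Eq.~\eqref{eq:flux} at $x=c$ and $z=E^+$ gives $\chi_c^-(E^+)=4F(c)$. The left-hand side is the product of the differences between $E^+$ and the $L$ eigenvalues of $H^-(c)$. Each difference is at most $1$ in modulus, because $\|H^\pm(c)\|\le\|c\|_1<1/2$. Hence
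\begin{equation*}
|E^+-E^-|\ge4F(c)\ge\kappa h^{\sqrt m+1}
\end{equation*}
by Eq.~\eqref{eq:Fc}, which proves (iii).
\end{proof}

\end{document}
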